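\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\z{\mathbf Z}
\newcommand\R{\mathbf R}
\newcommand\bd{\partial}
\newcommand\cp{\mathbf{CP}^2}
\newcommand\cpb{\overline{\mathbf{CP}}{}^2}

\title{Hyperbolic complements of tori and Klein bottles in the standard 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivan\v si\'c, Ratcliffe and Tschantz found twelve hyperbolic 4-manifolds that are complements of tori and Klein bottles in manifolds homeomorphic to the 4-sphere. We show that all twelve are complements in the standard smooth 4-sphere. We also find hyperbolic links of four and of ten tori in the standard 4-sphere, and a hyperbolic link whose complement lies in a new commensurability class. Finally, every connected sum of copies of $S^2\times S^2$, or of $\cp\#\cpb$, contains a hyperbolic link of tori. This determines, up to homeomorphism, the simply-connected closed 4-manifolds that contain a hyperbolic link.
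\end{abstract}

\maketitle

\section{Introduction}

By a hyperbolic manifold we mean one that is complete, noncompact and of finite volume. It is the interior of a compact manifold whose boundary components, the cusp sections, are flat. In dimension 3 such manifolds abound as link complements in $S^3$. In dimension 4 the role of a link is played by a disjoint union of tori and Klein bottles, and examples are scarce, because a complement in $S^4$ must have Euler characteristic 2.

Ivan\v si\'c \cite{I1} found the first example, a complement of five tori, and Ivan\v si\'c, Ratcliffe and Tschantz \cite{IRT} raised the number of examples to twelve. All twelve are orientable double covers of manifolds from the census \cite{RT}, and their links have five to nine components. The ambient manifolds were recognized by Freedman's theorem, so they were only shown to be homeomorphic to $S^4$. The authors of \cite{IRT} expected them to be standard. For the five tori this was proved by Ivan\v si\'c \cite{I2} and again by Saratchandran \cite{S1}, using Kirby diagrams, and Martelli \cite{Ma} later described that link explicitly. As far as we know, no other hyperbolic manifold has been shown to be a link complement in the standard $S^4$.

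In this paper we prove that all twelve manifolds are complements in the standard $S^4$, each of infinitely many links. We also go beyond the twelve. The standard $S^4$ contains a hyperbolic link of $r$ tori for every $r$ from 4 to 10, and it contains a hyperbolic link whose complement is not commensurable with the manifolds of \cite{RT}. These results make up Theorem~\ref{main}.

The method applies to other ambient manifolds as well. Saratchandran \cite{S2} proved that a simply-connected closed 4-manifold containing a hyperbolic link has signature zero, and he realized the homeomorphism types $\#_{2k}(S^2\times S^2)$. Theorem~\ref{geography} shows that there is no other restriction on the homeomorphism type, and that the standard smooth structure can always be used.

The proofs are carried out in dimension 5. Each of the twelve manifolds turns out to be a twisted double of a 24-cell with eight sides left unpaired. We use this to exhibit its fillings as boundaries of 5-dimensional handlebodies with no handles of index above 2. Such a handlebody is a ball as soon as its presentation can be trivialized by elementary moves, an idea of Mazur \cite{Mz} and of Andrews and Curtis \cite{AC}. Our presentations are very short, and no computer is used. Leaving one of the three classes of sides of the 24-cell unpaired is in the spirit of Kolpakov and Martelli \cite{KM}, and the use of round handles for torus surgery is well known (see \cite{BS}).

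\section{Some preliminary facts}
\label{prelims}

All manifolds are smooth, and corners are rounded without mention. A hyperbolic 4-manifold $M$ is a \emph{complement in} a closed manifold $N$ if it is diffeomorphic to $N-A$ for a closed surface $A\subset N$. We then call $A$ a \emph{hyperbolic link}. Each cusp section is a circle bundle over a component of $A$, and the fiber is the \emph{meridian}. If $N$ is orientable, the component is a torus when the cusp section is a 3-torus, and a Klein bottle otherwise.

A connected handlebody with handles of index at most 2 determines a group presentation, once a spanning tree of 1-handles is chosen. Suppose that some cyclically reduced relator contains a generator exactly once. We may then solve for that generator, substitute it in the other relators, and discard the generator and the relator. We call this an \emph{elimination}. Other relators that become trivial are kept.

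\begin{proposition}[compare \cite{AC}]
\label{ac}
Let $Y$ be a compact connected orientable 5-dimensional handlebody with handles of index at most 2. Suppose that eliminations remove all the generators of its presentation and leave $k$ trivial relators. If $k=0$, then $\bd Y$ is diffeomorphic to $S^4$. If $k>0$, then $\bd Y$ is diffeomorphic to $\#_k(S^2\times S^2)$ when $w_2(Y)=0$, and to $\#_k(\cp\#\cpb)$ otherwise.
\end{proposition}

\begin{proof}
The attaching circles of the 2-handles lie in a 4-manifold, where homotopic collections of circles are isotopic. So we may assume that they run over the 1-handles exactly as their cyclically reduced words prescribe. An elimination is then a sequence of handle slides followed by a cancellation. In the end $Y$ is a 5-ball with $k$ 2-handles attached along an unlink, that is, a boundary sum of $D^3$-bundles over $S^2$. Finally, $(S^2\times S^2)\#\cp\#\cpb\cong\#_2(\cp\#\cpb)$, see \cite{GS}.
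\end{proof}

We use two ideal polyhedra $Q\subset\mathbf H^4$: the regular 24-cell and the rectified 4-simplex. In each case some sides are declared \emph{free} (see \S\ref{cell} and Example~\ref{nine}), in such a way that:
\begin{itemize}
\item the free sides are pairwise disjoint and perpendicular to the sides they meet;
\item every edge lies in a free side;
\item the link of each ideal vertex is a right prism whose two bases come from free sides.
\end{itemize}
By a \emph{ridge} we mean a 2-face that lies in no free side. Ridges are ideal triangles.

Take finitely many copies of $Q$, and pair the sides that are not free using symmetries of $Q$ that preserve the set of free sides. Assume that the result $Z$ is connected, and that every cycle of ridges has total angle $2\pi$ and trivial return map. Then $Z$ is a hyperbolic manifold with totally geodesic boundary. Let $DZ$ be obtained from the orientation double cover of $Z$ by identifying each boundary point with its image under the deck involution. This is an orientable hyperbolic manifold without boundary. If $Z$ is orientable, it is the usual double.

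Each cusp section of $Z$ is an interval bundle over a closed flat surface $B$, which we call a \emph{cusp surface}. It is tiled by the middle sections of the prisms. The corresponding cusp section of $DZ$ is a circle bundle over $B$, whose fiber we denote by $\gamma$. The vertices of the tilings come from the ideal vertices of the ridges. Thus each ridge cycle \emph{marks} three points on the union of the cusp surfaces. A curve on $B$ that avoids the marked points reads a word in the side-pairings.

A \emph{system of curves} is a choice, on some of the cusp surfaces, of disjoint simple closed curves that avoid the marked points and cut those surfaces into annuli. The system is \emph{admissible} if the annuli can be numbered $A_1,\dots,A_n$, and ridge cycles $\rho_1,\dots,\rho_n$ can be chosen, so that
\begin{equation}
\label{adm}
\rho_j\text{ marks exactly one point in }A_j\text{ and no point in }A_l\text{ for }l>j.
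\end{equation}
The \emph{presentation} of an admissible system has the side-pairings, modulo a spanning tree, as generators. Its relators are the words of the curves and the words of the ridge cycles other than $\rho_1,\dots,\rho_n$.

\begin{theorem}
\label{fill}
Given an admissible system of curves, $DZ$ is a complement in $\bd Y$, where $Y$ is an orientable 5-dimensional handlebody with handles of index at most 2 that has the presentation of the system. The components of the link are homeomorphic to the cusp surfaces.

At a cusp without curves the meridian is $\gamma$. At a cusp with curves the meridian may be taken to be any lift $m$ of one of the curves to the cusp section of $DZ$. Replacing $m$ by $m+\gamma$ changes the framings of the 2-handles that belong to the curves of that cusp, and no other framings.
\end{theorem}

\begin{proof}
Truncate the cusps of $Z$ and $DZ$ to get compact manifolds $\overline Z$ and $\overline{DZ}$. The truncated ridges are properly embedded discs in $\overline Z$. All edges of $Q$ lie in $\bd Z$, so cutting $\overline Z$ along these discs and then along the paired sides leaves a union of balls. Hence $\overline Z$ has a handle decomposition with a 0-handle for each copy of $Q$, a 1-handle for each side-pairing, and a 2-handle for each ridge cycle.

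Let $X_0$ be the $[-1,1]$-bundle over $\overline Z$ with orientable total space. It inherits this handle decomposition. The cocore of the 2-handle $h_\rho$ of a ridge cycle $\rho$ is the part of $X_0$ over the truncated ridge, and we take $h_\rho$ to be a thin neighborhood of it. The $\{\pm1\}$-bundle, together with the part of $X_0$ over the geodesic boundary, is a copy of $\overline{DZ}$. Therefore
\[
\bd X_0=\overline{DZ}\cup\bigcup_B V_B,
\]
where $V_B$ is a disc bundle over the cusp surface $B$ whose fibers are bounded by $\gamma$. The belt sphere of $h_\rho$ meets $\bigcup_B V_B$ exactly in the fibers over the three points marked by $\rho$.

Let $B$ be a cusp surface with curves. The bundle $V_B$ has orientable total space. It is the disc bundle of a sum of two line bundles, so it becomes trivial on a finite cover, and its Euler number is zero. We can therefore write
\[
V_B=(S^1\times D^2\times\R)\big/\,(z,w,t)\sim(\epsilon z,\epsilon w,t+1),
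\]
where $B$ is given by $w=0$ and the curves are levels of $t$. Here $\epsilon$ is the identity if $B$ is a torus, and complex conjugation if $B$ is a Klein bottle. Attach the round handle
\[
(D^2\times D^2\times\R)\big/\,(z,w,t)\sim(\epsilon z,\epsilon w,t+1)
\]
to $X_0$ along $V_B$. In the boundary, this replaces $V_B$ by $(D^2\times S^1\times\R)/\!\sim$. The latter is a disc bundle over a copy of $B$, with meridian $m=S^1\times\{1\}\times\{t\}$. The changes of coordinates $(z,w)\mapsto(z,z^kw)$ commute with $\epsilon$, so we can realize every lift $m+k\gamma$. Let $X$ be the result of attaching all the round handles. Then $DZ$ is a complement in $\bd X$.

Now cut each round handle along levels of $t$. A thin slab at the level of a curve is a 2-handle attached along that curve, away from all the $h_\rho$. Its framing changes by the generator of $\pi_1SO(3)$ when $k$ changes by one. The slab over an annulus $A_j$ is a 3-handle $h_{A_j}$. Its attaching sphere is $A_j$ capped off by two discs in the new 2-handles. This sphere meets the belt sphere of $h_\rho$ transversely, precisely at the points of $A_j$ marked by $\rho$. If there are no such points, $h_{A_j}$ misses $h_\rho$ altogether.

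Let $Y$ be the union of all handles of index at most 2 except $h_{\rho_1},\dots,h_{\rho_n}$. By \eqref{adm}, the remaining handles can be attached in the order
\[
X=Y\cup(h_{\rho_n}\cup h_{A_n})\cup\dots\cup(h_{\rho_1}\cup h_{A_1}),
\]
and each parenthesis is a cancelling pair. So $X$ is diffeomorphic to $Y$.
\end{proof}

The next proposition changes the link while keeping the ambient manifold. It is modeled on the familiar twisting of a link in $S^3$ along a twice-punctured disc \cite{Ad}.

Let $M=N-A$ be orientable and hyperbolic, with $A$ a union of tori. Let $H\subset M$ be a connected, two-sided, properly embedded, totally geodesic hypersurface of finite volume. Call a cusp of $H$ \emph{horizontal} if its torus contains the meridian of the cusp of $M$ in which it lies. Let $\widehat H$ be the compact 3-manifold obtained from $H$ by truncating the cusps and Dehn filling the horizontal ones along these meridians. Let $\varphi$ be an orientation-preserving isometry of $H$ that permutes the horizontal cusps and respects their meridians. It extends to a diffeomorphism $\widehat\varphi$ of $\widehat H$ that preserves the union of the cores of the fillings. Cutting $M$ along $H$ and regluing by $\varphi$ gives a hyperbolic manifold $M^\varphi$.

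\begin{proposition}
\label{twist}
If $\widehat\varphi$ is isotopic to the identity, then $M^\varphi$ is a complement in $N$.
\end{proposition}

\begin{proof}
Remove from $N$ open tubular neighborhoods of those components of $A$ whose cusps contain nonhorizontal cusps of $H$, and call the result $N^\circ$. The torus of a horizontal cusp bounds a solid torus $D^2\times S^1$ in the tubular neighborhood $D^2\times T^2$ of its component, and parallel tori bound disjoint ones. So $\widehat H$ is a two-sided properly embedded hypersurface in $N^\circ$. Cut $N^\circ$ along $\widehat H$ and reglue by $\widehat\varphi$. The pieces of $A\cap N^\circ$ join up to form a closed surface, and the complement of this surface in the interior is $M^\varphi$. Since $\widehat\varphi$ is isotopic to the identity, the reglued manifold is diffeomorphic to $N^\circ$. Now put the tubular neighborhoods back.
\end{proof}

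To apply this we use two standard facts. First, a compact orientable 3-manifold with nonempty toral boundary is a solid torus if its group is $\z$, and is $T^2\times I$ if its group is $\z^2$. This follows from the Poincar\'e conjecture and \cite{He}. Second, a diffeomorphism of either manifold that acts by translations on the boundary tori is isotopic to the identity \cite{Wa}.

\section{The 24-cell, its partial side-pairings and cusp surfaces}
\label{cell}

Let $Q$ be the right-angled ideal 24-cell in the ball model, placed as in \cite[\S3]{IRT}. Its sides are labeled by the vectors $\pm e_i\pm e_j$, and such a side has \emph{type} $ij$. It has eight \emph{axial} vertices $\pm e_l$ and sixteen \emph{diagonal} vertices $\frac12(\pm1,\pm1,\pm1,\pm1)$. Let $K\cong\z_2^4$ be the group of sign changes. We write elements of $\z_2^4$ and $\z_2^5$ by listing their nonzero coordinates. Thus $134\in K$ changes the signs of $e_1$, $e_3$ and $e_4$.

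The part of $Q$ in the positive orthant is a right-angled polyhedron $P$ with ten sides. Four sides $x_i$ lie in the coordinate hyperplanes, and six sides $s_{ij}$ lie in the sides $e_i+e_j$. The disjoint pairs of sides are $\{x_i,s_{ij}\}$ and $\{s_{ij},s_{kl}\}$, with distinct indices. They form the Petersen graph, and every automorphism of this graph is induced by an isometry of $P$ (see \cite{RT,Ma}). The link of each of the five ideal vertices of $P$ is a cube. At $v_0=\frac12(1,1,1,1)$ its opposite faces are the pairs $\{s_{ij},s_{kl}\}$, and at $v_l=e_l$ they are the pairs $\{x_j,s_{lj}\}$.

Given a coloring $\lambda$ of the sides of $P$ by elements of $\z_2^5$, let
\[
M(\lambda)=(P\times\z_2^5)/\!\sim,\qquad (p,u)\sim(p,u+\lambda(F))\ \text{ for $p$ in a side $F$}.
\]
The cusps of $M(\lambda)$ over $v_l$ correspond to the cosets of the span of the colors at $v_l$.

A Ratcliffe--Tschantz manifold is obtained by pairing each side $S$ of type $ij$ with $k_{ij}S$, by means of an element $k_{ij}\in K$. Its code lists $k_{12},k_{13},k_{23},k_{14},k_{24},k_{34}$ as hexadecimal digits, with the least significant bit standing for the first coordinate \cite[\S3]{IRT}. Its group is the kernel of the homomorphism from the reflection group of $P$ to $K$ given by $x_i\mapsto i$ and $s_{ij}\mapsto k_{ij}$. So its orientable double cover is $M(\lambda)$, where
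\begin{equation}
\label{color}
\lambda(x_i)=i,\qquad
\lambda(s_{ij})=\begin{cases}k_{ij}&\text{if $k_{ij}$ has odd weight,}\\ k_{ij}+5&\text{if $k_{ij}$ has even weight.}\end{cases}
\end{equation}

Now declare the sides of types 12 and 34 to be free. They have the three properties listed in \S\ref{prelims}. Given $k=(k_{13},k_{14},k_{23},k_{24})$, pair the other sixteen sides as above and call the result $Z(k)$. A ridge lies in sides of types $lj$ and $lj'$, where $\{j,j'\}$ is the one of $\{1,2\}$, $\{3,4\}$ that does not contain $l$. We say that it has \emph{index} $l$, and we keep the notation $l,j,j'$ below.

In all our examples $k_{lj}$ contains $l$ or $j$, and $k_{lj}$ and $k_{lj'}$ differ on $\{l,j,j'\}$. So the eight ridges of index $l$ form two cycles of length four with trivial return maps, and $Z(k)$ is a manifold. Comparing the definitions, we see that
\begin{equation}
\label{double}
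DZ(k)=M(\lambda),\quad\text{where $\lambda(s_{12})=\lambda(s_{34})=5$ and the other colors are given by \eqref{color}.}
\end{equation}

We name the side-pairings of types $13$, $14$, $23$, $24$ by the letters $a,b$; $c,d$; $e,f$; $g,h$, respectively. For type $ij$, with $i<j$, the first letter is the loop $y(S)$ that leaves $Q$ through $S=e_i+e_j$. The second letter leaves through the first of $e_i-e_j$, $-e_i+e_j$ that is not paired with $e_i+e_j$. If $k_S\in K$ is the element that pairs $S$, then $y(k_SS)=y(S)^{-1}$. The cycle relation of the ridge $S\cap T$ is
\begin{equation}
\label{cycle}
y(S)\,y(k_ST)=y(T)\,y(k_TS).
\end{equation}

The vertices $\pm e_l$ contribute two squares to the cusp surfaces. The edges of these squares lie in sides of types $lj$ and $lj'$. The squares form one surface if $l\in k_{lj}$ or $l\in k_{lj'}$, and two surfaces otherwise. Each of the two ridge cycles of index $l$ marks one point on these squares and two points on diagonal cusp surfaces. We use three kinds of curves on the squares.

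\smallskip
\noindent\emph{Loops.} Suppose $k_{lj}\cap\{l,j,j'\}=\{j\}$. In each square, the segment joining the midpoints of the two edges of type $lj$ closes up to a two-sided loop. Its word is a single letter of type $lj$. If the squares form one surface, we take both of these loops. If they form two surfaces, we take one loop on each, and the two loops may have different types when both types satisfy the condition. In either case we get two annuli with one marked point each.

\smallskip
\noindent\emph{Diagonals.} Suppose that $k_{lj}$ and $k_{lj'}$ both contain $l$, and that their intersections with $\{j,j'\}$ have sizes of the same parity. Then the squares form an orientable surface, the quotient of the plane by the lattice $\{(x,y)\in\z^2: x+y\text{ even}\}$. The lines $x-y=\frac12$ and $x-y=\frac32$ cut it into two annuli with one marked point each. Each of their words consists of one letter of type $lj$ and one of type $lj'$, and together they use all four letters. So the two relators match the letters of one type with those of the other, up to inversion. Using $x+y$ in place of $x-y$ gives the other matching.

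\smallskip
\noindent\emph{A single curve.} Suppose $l\in k_{lj}$. The two segments joining the edges of type $lj$ form one closed curve, whose word has length two. Its complement is an annulus provided the direction $e_{j'}$ can be oriented in the two squares compatibly with all the gluings. This is easy to check, because gluing along type $lj$ reverses that direction exactly when $j'\in k_{lj}$, and gluing along type $lj'$ reverses it exactly when $j'\notin k_{lj'}$. The annulus contains both marked points. Either ridge cycle of index $l$ can be assigned to it, and the other one remains as a relator.

\smallskip
Every ridge cycle marks exactly one point on the axial cusp surfaces. Hence any system made of such curves, with no curves on the diagonal cusp surfaces, is admissible.

\section{Examples of link complements in the standard 4-sphere}

\begin{theorem}
\label{main}
Let $S^4$ have its standard smooth structure.
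\begin{enumerate}
\item The orientable double cover of each Ratcliffe--Tschantz manifold in Table~\ref{t1} is the complement in $S^4$ of the indicated numbers of tori and Klein bottles. Each of these covers is the complement of infinitely many pairwise inequivalent links.
\item For every $r$ with $4\le r\le10$, there is a hyperbolic link of $r$ tori in $S^4$.
\item There is a hyperbolic link of nine tori in $S^4$ whose complement is not commensurable with the Ratcliffe--Tschantz manifolds.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{r|c|c|c|c|l}
no. & code & tori & Klein bottles & relabeling & $(k_{13},k_{14},k_{23},k_{24})$\\
\hline
1011 & 14FF28 & 5 & 0 & I & $(1,\ 4,\ 3,\ 2)$\\
71 & 13EB34 & 6 & 0 & I & $(23,\ 1,\ 13,\ 4)$\\
23 & 1569A4 & 7 & 0 & I & $(134,\ 1,\ 24,\ 23)$\\
1092 & 53FFCA & 8 & 0 & IV & $(23,\ 24,\ 13,\ 14)$\\
1091 & 53FF35 & 9 & 0 & IV & $(23,\ 24,\ 24,\ 23)$\\
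231 & 1569F4 & 3 & 4 & I & $(134,\ 1,\ 24,\ 123)$\\
112 & 13C874 & 4 & 2 & I & $(3,\ 1,\ 1234,\ 12)$\\
56 & 13D935 & 4 & 3 & I & $(234,\ 124,\ 13,\ 4)$\\
92 & 1348EC & 5 & 1 & II & $(1,\ 134,\ 2,\ 24)$\\
51 & 156A9C & 5 & 2 & I & $(14,\ 123,\ 24,\ 23)$\\
40 & 143CF9 & 6 & 1 & III & $(1,\ 13,\ 24,\ 23)$\\
36 & 1468AF & 6 & 2 & I & $(3,\ 4,\ 13,\ 14)$
\end{tabular}
\medskip
\caption{}\label{t1}
\end{table}

\begin{remark}
The first four columns of Table~\ref{t1} are taken from \cite{IRT}. The code of no.~1091 is printed there as 53RR35. We read R as F, which is forced by the translations $c^{-1}h$ and $e^{-1}g$ listed there for that manifold. Our choice of curves was guided by the translations in \cite{IRT}, but it does not always agree with them. Thus the theorem concerns the twelve hyperbolic manifolds, and does not assert that every homotopy sphere obtained by filling them is standard.
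\end{remark}

\begin{proof}
We first write each of the twelve covers as $DZ(k)$. The following relabelings are automorphisms of the Petersen graph. Each row lists the old names of the sides that receive the new names in the top row.
\[
\begin{array}{c|cccc|cc|cccc}
 & x_1&x_2&x_3&x_4&s_{12}&s_{34}&s_{13}&s_{14}&s_{23}&s_{24}\\
\hline
\mathrm{I}& s_{34}&x_2&s_{14}&s_{13}&s_{12}&x_1&x_4&x_3&s_{23}&s_{24}\\
\mathrm{II}& x_1&s_{23}&s_{34}&s_{24}&s_{14}&x_4&s_{12}&s_{13}&x_3&x_2\\
\mathrm{III}& x_1&s_{24}&s_{34}&s_{23}&s_{13}&x_3&s_{12}&s_{14}&x_4&x_2\\
\mathrm{IV}& x_1&x_4&x_3&x_2&s_{14}&s_{23}&s_{13}&s_{12}&s_{34}&s_{24}
\end{array}
\]
Apply the relabeling named in Table~\ref{t1} to the coloring \eqref{color}. In every case the new sides $s_{12}$ and $s_{34}$ have the same color, and the colors of the new sides $x_1,x_2,x_3,x_4,s_{12}$ form a basis of $\z_2^5$. In this basis the coloring has the form \eqref{double}, with $k$ as in the last column of the table.

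For instance, for no.~23 the old colors of $s_{12},s_{13},s_{23},s_{14},s_{24},s_{34}$ are $1,135,235,145,245,3$. The new basis is $3,2,145,135,1$. The new sides $s_{13},s_{14},s_{23},s_{24}$ have colors $4,3,235,245$, and in the new basis these read $134,1,245,235$.

Table~\ref{t2} gives our curves on the squares at $\pm e_l$. A pair of letters stands for two loops, and $\Delta$ stands for two diagonals. A word of length two is a single curve, and it is followed by the cycle relation \eqref{cycle} that we keep. The conditions of \S\ref{cell} for each entry are read off from the last column of Table~\ref{t1}. Except for no.~1091, we put no curves on the diagonal cusp surfaces, so the systems are admissible.

\begin{table}[ht]
\small
\begin{tabular}{r|c|c|c|c}
no. & $l=1$ & $l=2$ & $l=3$ & $l=4$\\
\hline
1011 & $c,d$ & $e,f$ & $a,b$ & $g,h$\\
71 & $a,b$ & $g,h$ & $\Delta$ & $c,d$\\
23, 231 & $\Delta$ & $\Delta$ & $e,f$ & $c,d$\\
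1092 & $a,b$ & $g,h$ & $\Delta$ & $\Delta$\\
112 & $a,b$ & $\Delta$ & $\Delta$ & $c,d$\\
51 & $\Delta$ & $\Delta$ & $a,b$ & $g,h$\\
\hline
56 & $cd^{-1}$;\ $ad=cb$ & $f,g$ & $\Delta$ & $\Delta$\\
92 & $\Delta$ & $ef^{-1}$;\ $eh^{-1}=ge^{-1}$ & $b,e$ & $\Delta$\\
40 & $cd^{-1}$;\ $ac^{-1}=cb^{-1}$ & $\Delta$ & $a,f$ & $c,h$\\
36 & $a,d$ & $e,h$ & $ef^{-1}$;\ $ae^{-1}=eb^{-1}$ & $gh^{-1}$;\ $cg^{-1}=gd^{-1}$\\
\hline
1091 & $c,d$ & $\Delta$ & $ab^{-1}$ & $g,h$
\end{tabular}
\medskip
\caption{}\label{t2}
\end{table}

Each presentation has eight generators and eight relators. By Theorem~\ref{fill} and Proposition~\ref{ac}, the ambient manifold is $S^4$ if all the generators can be eliminated. Write $\Delta_l$ for the diagonals at $\pm e_l$. Then $\Delta_1$ matches $\{a,b\}$ with $\{c,d\}$, $\Delta_2$ matches $\{e,f\}$ with $\{g,h\}$, $\Delta_3$ matches $\{a,b\}$ with $\{e,f\}$, and $\Delta_4$ matches $\{c,d\}$ with $\{g,h\}$.

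For the seven manifolds in the top part of Table~\ref{t2}, the loops kill both letters of some types. The diagonals then kill the other letters, whichever matchings are chosen. The next two examples treat the remaining five manifolds.

\begin{example}
For no.~56, the loops kill $f$ and $g$. Then $\Delta_4$ kills one of $c,d$, the relator $cd^{-1}$ kills the other, and $\Delta_4$ kills $h$. Next $\Delta_3$ kills one of $a,b$, the cycle relation kills the other, and $\Delta_3$ kills $e$.

For no.~92, we first kill $b$, $e$ and $f$. Then $\Delta_1$ kills one of $c,d$, and $\Delta_4$ kills one of $g,h$. The cycle relation kills the other of $g,h$. The unused relators of $\Delta_4$ and $\Delta_1$ kill the other of $c,d$, and then $a$.

For no.~40, let $\Delta_2$ match $e$ with $h$ and $f$ with $g$. The generators die in the order $a,c,f,h,d,b,e,g$.

For no.~36, they die in the order $a,d,e,h,f,g,b,c$.
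\end{example}

\begin{example}
For no.~1091 we add one more curve. The four diagonal vertices $\frac12(1,\sigma_2,\sigma_3,\sigma_4)$ with $\sigma_2\sigma_3\sigma_4=1$ give a cusp surface, a torus made of a $2\times2$ block of squares. In these squares the edges of types 13 and 24 are opposite. The closed geodesic through $v_0$ that crosses these edges reads $ag^{-1}$, and it cuts the torus into an annulus $A_2$. Let $A_1$ be the annulus at $\pm e_3$.

No $k_{ij}$ contains 1, so the two ridge cycles of index 3 are distinguished by the sign of $e_1$. Let $\rho_1$ be the negative one and $\rho_2$ the positive one. Then $\rho_1$ marks one point in $A_1$ and none in $A_2$. The cycle $\rho_2$ contains a ridge with diagonal vertices $\frac12(1,1,1,\pm1)$, so it marks exactly one point in $A_2$. Follow $A_1$ and $A_2$ by the other six annuli, each with the ridge cycle that marks it. Then \eqref{adm} holds and no cycle relation remains. The loops kill $c,d,g,h$, and $\Delta_2$ kills $e,f$. Finally $ag^{-1}$ kills $a$, and $ab^{-1}$ kills $b$.
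\end{example}

So all twelve covers are complements in $S^4$. The numbers of tori and Klein bottles depend only on the cusp sections, so they are those found in \cite[Theorem~4.4]{IRT}.

At a cusp with curves we may replace the meridian $m$ by $m+k\gamma$ for any $k\in\z$, without changing the presentation. Measure meridians in cusp sections of a fixed volume. By Mostow--Prasad rigidity, the set of their lengths is an invariant of the link. The length of $m+k\gamma$ tends to infinity with $k$, so we get infinitely many inequivalent links. This proves (1), and also (2) for $5\le r\le9$. Three more examples finish the proof.

\begin{example}[Four tori]
Let $M=DZ(134,1,24,23)$, the cover of no.~23. The sides $s_{13},s_{14},s_{23},s_{24}$ have colors $134,1,245,235$. There are two cusps over each of $v_0,v_4$ and one over each of $v_1,v_2,v_3$. Over $v_0$ the meridian $\gamma$ is the product of the reflections in $s_{12}$ and $s_{34}$. Over $v_4$, we choose as lifts of the loops $c,d$ the product of the reflections in $x_1$ and $s_{14}$.

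Let $F=s_{24}$. The sides that meet $F$ are
\[
s_{34},\ s_{12},\ x_1,\ s_{14},\ s_{23},\ x_3,\qquad\text{with colors}\quad 5,\ 5,\ 1,\ 1,\ 245,\ 3.
\]
Two of them are disjoint exactly when they are consecutive in this cyclic order. Their colors span a 4-dimensional subspace $U$ that does not contain $\lambda(F)$. So the preimage of $F$ in $M$ is a connected two-sided hypersurface $H=(F\times U)/\!\sim$. It has two cusps over $v_0$, indexed by $U/\langle5,1,245\rangle$, two over $v_4$, indexed by $U/\langle5,1,3\rangle$, and one over $v_2$. These lie in five different cusps of $M$. The first four are horizontal. The fifth is not, since the curves $\Delta_2$ cross sides of type 24.

The group $\pi_1\widehat H$ is the kernel of the map to $U$ from the reflection group of $F$ with the relations $s_{12}=s_{34}$ and $x_1=s_{14}$ added. Both merged generators become central. So that group is $\z_2^2\times(\z_2*\z_2)$, and the kernel is $\z$. Hence $\widehat H$ is a solid torus.

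Let $\theta$ be the symmetry of $F$ with $s_{12}\leftrightarrow x_1$, $s_{34}\leftrightarrow s_{14}$ and $s_{23}\leftrightarrow x_3$. It induces the automorphism $5\leftrightarrow1$, $245\leftrightarrow3$ of $U$. Define
\[
\varphi(p,u)=(\theta p,\ \theta u+\lambda(s_{12})+\lambda(s_{23})).
\]
Then $\varphi^2$ adds $1234$ to $u$, so $\varphi$ has order 4. It permutes the four horizontal cusps cyclically and respects their meridians. On the cusp over $v_2$, it is a half-turn of a square composed with the reflections in two adjacent edges, which is a translation. So $\varphi$ preserves orientation, $\widehat\varphi$ is isotopic to the identity, and $M^\varphi$ is a complement in $S^4$ by Proposition~\ref{twist}.

Cutting along $H$ turns each of the four cusp sections over $v_0$ and $v_4$ into a copy of $T^2\times I$. Regluing by $\varphi$ joins them into a single $T^2$-bundle over the circle. Its monodromy has the same linear part as $\varphi^4=1$, so it is a 3-torus. The other three cusp sections remain 3-tori. Thus $M^\varphi$ is the complement of four tori.
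\end{example}

\begin{example}[Ten tori]
\label{ten}
Let $M=DZ(23,24,13,14)$, the cover of no.~1092. The sides $s_{13},s_{14},s_{23},s_{24}$ have colors $235,245,135,145$. There are two cusps over each of $v_0,v_1,v_2$ and one over each of $v_3,v_4$. The cycle relations are
\begin{equation}
\label{rel}
\begin{gathered}
ac=ca,\qquad bd=db,\qquad eg=ge,\qquad fh=hf,\\
af^{-1}=eb^{-1},\qquad ae^{-1}=fb^{-1},\qquad ch^{-1}=gd^{-1},\qquad cg^{-1}=hd^{-1}.
\end{gathered}
\end{equation}
Let $\Delta_3$ consist of $ae^{-1},bf^{-1}$, and let $\Delta_4$ consist of $ch^{-1},dg^{-1}$.

Let $F=s_{34}$. The colors of the sides that meet $F$ span $U=\langle1,2,35,45\rangle$, which does not contain $\lambda(F)=5$. The preimage $H$ of $F$ is again connected and two-sided, and it has two cusps over each of $v_0,v_3,v_4$. Those over $v_0$ are not horizontal. The torus of each of the other four projects homeomorphically onto its cusp surface. So we can choose the meridians over $v_3$ and $v_4$ to lie in $H$.

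To compute $\pi_1\widehat H$, view $H$ as the boundary component of $Z$ formed by the four octahedra $\pm e_3\pm e_4$. Each of $a,b,e,f$ gives two gluings that change the sign of $e_3$. Each of $c,d,g,h$ gives two gluings that change the sign of $e_4$. In the dual 2-complex, the first row of \eqref{rel} gives four squares, with sides $(a,c)$, $(b,d)$, $(e,g)$ and $(f,h)$. The fillings identify $e,f,g,h$ with $a,b,d,c$, respectively, and this makes the cells coming from the second row redundant. What remains has the four squares $(a,c)$, $(b,d)$, $(a,d)$, $(b,c)$. It is a product of two circles. Hence $\widehat H\cong T^2\times I$.

Let $\varphi$ be the deck transformation that adds $1234\in U$. It preserves $H$ and each of its two sides. We have
\begin{align*}
1234&=\lambda(s_{13})+\lambda(s_{24})\\
&=\bigl(\lambda(s_{34})+\lambda(x_4)\bigr)+\bigl(\lambda(x_1)+\lambda(s_{13})\bigr)\\
&=\bigl(\lambda(s_{34})+\lambda(x_3)\bigr)+\bigl(\lambda(x_1)+\lambda(s_{14})\bigr).
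\end{align*}
The first line shows that $\varphi$ translates each cusp of $H$ over $v_0$ along itself. The other lines show that $\varphi$ acts on the cusp sections of $M$ over $v_3$ and $v_4$ by translations that exchange the two tori of $H$. So Proposition~\ref{twist} applies. Each of these two cusp sections is cut by $H$ into two copies of $T^2\times I$, and regluing by $\varphi$ closes up each copy to a 3-torus. Thus $M^\varphi$ is the complement of ten tori in $S^4$.
\end{example}

\begin{example}[A new commensurability class]
\label{nine}
Let $Q$ be the ideal rectified 4-simplex of Kolpakov and Slavich \cite{KS}; see also \cite{Sl}. Its ideal vertices correspond to the edges of a simplex with vertices $0,\dots,4$, and their links are equilateral triangular prisms with square faces. Its five tetrahedral sides are free. Its five octahedral sides meet at angle $\pi/3$, and we number them by the opposite vertex of the simplex. Its ridges correspond to the triangles of the simplex.

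Take six copies $R_n,R'_n$ of $Q$, where $n\in\z_3$. Let $y_{i,n}$ glue side $i$ of $R_n$ to side $i$ of $R'_{n+d_i}$ by the permutation $p_i$:
\[
\begin{array}{c|ccccc}
i&0&1&2&3&4\\
\hline
p_i&(23)&(24)&(04)(13)&(02)(14)&(03)(12)\\
d_i&0&1&-1&0&1
\end{array}
\]
Following the triangles $234$, $012$, $134$ and $034$ of $R_n$ around their cycles gives these words, with the index $n$ suppressed:
\[
\begin{array}{ll}
w_1=(y_0y_1^{-1})^3, & w_2=y_3y_1^{-1}y_3y_4^{-1}y_0y_4^{-1},\\[2pt]
w_3=y_0y_3^{-1}y_2y_1^{-1}y_4y_2^{-1},\qquad & w_4=y_1y_4^{-1}y_2y_0^{-1}y_3y_2^{-1}.
\end{array}
\]
In each word the permutations compose to the identity, and the signed sum of the $d_i$ is zero modulo 3. There is one cycle of the first kind and there are three of each other kind. These ten cycles of length six account for all sixty ridges. So we obtain a manifold $Z$ as in \S\ref{prelims}.

There are nine cusp surfaces $\alpha_n,\beta_n,\delta_n$. The following table lists the ideal vertices of the unprimed copies that belong to them. Each is followed by an orientation of its triangle.
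\[
\begin{array}{c|l|l|l}
 & R_n & R_{n+1} & R_{n+2}\\
\hline
\alpha_n & 23\ (014) & 24\ (013) & 01\ (432),\ \ 34\ (012)\\
\beta_n & 02\ (134) & 12\ (430) & 04\ (312),\ \ 13\ (240)\\
\delta_n & 14\ (023) & 03\ (241) &
\end{array}
\]
Each triangle in a primed copy receives the same orientation from its three neighbors under the $p_i$. So all nine surfaces are tori.

On $\delta_n$ take the curve $y_{0,n}y_{3,n}^{-1}$, starting at the vertex $14$ of $R_n$. On $\alpha_n$ take the curve $y_{4,n}y_{2,n+2}^{-1}y_{1,n+2}y_{0,n}^{-1}$, starting at the vertex $23$ of $R_n$. These are embedded loops of length less than six in a graph dual to a tiling by equilateral triangles. Hence they are essential, and each cuts its torus into an annulus. We take no curves on the $\beta_n$.

A cycle $w_2$ marks one point on some $\alpha_n$ and two points on the surfaces $\beta_n$. A cycle $w_3$ marks one point on each of the three kinds of surface. List the three annuli in the $\alpha_n$ first, with the cycles $w_2$, and then those in the $\delta_n$, with the cycles $w_3$. Then \eqref{adm} holds.

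The edges $y_{0,n}$ and $y_{1,n}$ form a hexagon. Take five of them as the spanning tree, so that $w_1$ kills the sixth. The curves on the $\delta_n$ kill the $y_{3,n}$. The relators $w_4$ then reduce to $y_{4,n}^{-1}$, and the curves on the $\alpha_n$ kill the $y_{2,n}$. So $DZ$ is the complement of nine tori in $S^4$.

Up to scale, the cusp lattices of $DZ$ have the rational quadratic form $\langle1,1,3\rangle$. Those of the Ratcliffe--Tschantz manifolds, whose cusp sections are tiled by cubes, have the form $\langle1,1,1\rangle$. If the manifolds were commensurable, these forms would be similar over $\mathbf Q$. Comparing determinants would give $\langle1,1,3\rangle\cong\langle3,3,3\rangle$, and Witt cancellation would give $\langle1,1\rangle\cong\langle3,3\rangle$. This is impossible, because 3 is not a sum of two rational squares.
\end{example}

This completes the proof of Theorem~\ref{main}.
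\end{proof}

Finally we turn to larger Euler characteristic. The spin half of the next theorem can also be deduced, by taking cyclic branched covers, from the fact that the five tori of \cite{Ma} are unknotted.

\begin{theorem}
\label{geography}
For every $k\ge1$, each of the standard smooth manifolds $\#_k(S^2\times S^2)$ and $\#_k(\cp\#\cpb)$ contains a hyperbolic link of tori. Consequently, a simply-connected closed smooth 4-manifold is homeomorphic to one that contains a hyperbolic link if and only if its signature is zero.
\end{theorem}

\begin{proof}
Let $Z=Z(23,24,13,14)$, as in Example~\ref{ten}, and let $n=k+1$. By \eqref{rel}, there is a homomorphism $\pi_1Z\to\z_n$ that sends $a$ and $e$ to 1 and the other letters to 0. Let $Z_n$ be the corresponding cover. Its side-pairings are $a_i,\dots,h_i$ for $i\in\z_n$. Here $a_i$ and $e_i$ lead from sheet $i$ to sheet $i+1$, and the others are loops at sheet $i$. All its cusp surfaces are tori.

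Over $e_1$ there is one torus, made of $n$ squares in a row. On it we take the single curve $a_0a_1\cdots a_{n-1}$. Over $-e_1$, $e_2$ and $-e_2$ we take the loops $b_i$, $g_i$ and $h_i$, respectively. Over $\pm e_3$ and $\pm e_4$ we take the lifted diagonals
\[
a_ie_i^{-1},\quad b_if_i^{-1},\quad c_ih_i^{-1},\quad d_ig_i^{-1}.
\]
The first annulus contains $n$ marked points, and every other annulus contains one. The system is admissible, and the cycle relations that remain are
\[
r_i:\ a_ic_{i+1}=c_ia_i,\qquad 0\le i\le k-1.
\]
Take $a_0,\dots,a_{n-2}$ as the spanning tree. The curves eliminate all the generators, and $r_0,\dots,r_{k-1}$ become trivial. So Proposition~\ref{ac} applies to the handlebody $Y$ of Theorem~\ref{fill}.

It remains to control $w_2(Y)$. Denote the 2-handle of a relator by brackets. The classes
\[
z_i=[r_i]+[c_ih_i^{-1}]+[h_i]+[c_{i+1}h_{i+1}^{-1}]+[h_{i+1}],\qquad 0\le i\le k-1,
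\]
form a basis of $H_2(Y;\z_2)$. The loop $h_i$ is the only curve on its cusp surface. So by Theorem~\ref{fill}, we can change the framing of $[h_i]$ alone by changing one meridian. This changes the value of $w_2(Y)$ on exactly those $z_j$ that contain $[h_i]$. By adjusting $[h_1],\dots,[h_k]$ in turn, we can give $w_2(Y)$ any prescribed values on $z_0,\dots,z_{k-1}$. Hence $DZ_n$ is a complement in both $\#_k(S^2\times S^2)$ and $\#_k(\cp\#\cpb)$.

By Freedman's classification \cite{Fr}, a simply-connected closed smooth 4-manifold of signature zero is homeomorphic to one of these manifolds or to $S^4$. Conversely, a simply-connected closed smooth 4-manifold that contains a hyperbolic link has signature zero \cite{S2}.
\end{proof}

\begin{remark}
We do not know whether $S^4$ contains a hyperbolic link with fewer than four components. In particular, we do not answer Martelli's question \cite[Problem~1]{Ma} of whether a single torus can have a hyperbolic complement. Knotted tori with aspherical complement were recently found by Baykur \cite{Ba}. Theorem~\ref{fill} cannot settle the question by itself: if there is only one cusp surface, every ridge cycle marks three points on it, and no nonempty system of curves is admissible.
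\end{remark}

\end{document}
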